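\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
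\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\bidual}{\bigcap\nolimits}
\newcommand{\exprod}{\bigwedge\nolimits}

\begin{document}

\title{On Rubin-Stark elements and Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bullach, Burns and Sano that the Rubin-Stark Conjecture implies a higher-rank equivariant Iwasawa main conjecture for $\mathbb{G}_m$. We show that the Rubin-Stark element lifts to a deformation of the matrix that computes Galois cohomology, and that the maximal minors of the deformed matrix vanish only in codimension at least two. Cramer's rule and the analytic class number formula then finish the proof. No result from the theory of Euler, Kolyvagin or Stark systems is assumed.
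\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime, $K$ a number field and $L_\infty$ the compositum of a finite abelian extension of $K$ with a $\Z_p^d$-extension. In \cite{BBS}, Bullach, Burns and Sano approach the equivariant Tamagawa Number Conjecture (eTNC) for rank-one motives by twisting the Rubin-Stark element $\eta$ of such a tower. The arithmetic input to this approach is their main theorem \cite[Thm.~4.2]{BBS}. It assumes the Rubin-Stark Conjecture and asserts that, on suitable character components, the Fitting ideal of the class group of $L_\infty$ is contained in the image of $\eta$, with pseudo-null quotient. The Galois group may have $p$-torsion, so the Iwasawa algebra need not be regular.

The proof in \cite{BBS} passes to the limit in a result of Burns, Sakamoto and Sano \cite[Cor.~3.6]{BSS4}, which in turn rests on \cite{BS,BSS2,BSS3}. There one constructs a higher Kolyvagin derivative by reduction to the rank-one theory of \cite{MR}, determines the module of Stark systems, and uses core vertices to identify it with the module of Kolyvagin systems. The later theory of Bullach and Burns \cite{BB} is much more general and treats determinants directly, but it also passes through Kolyvagin systems, relative core vertices and Stark systems. Sakamoto and Kurihara \cite{SK} use either Rubin's Euler system bound together with a `$\mu=0$' hypothesis, or again the theory of Kolyvagin systems.

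In this note we prove the theorem directly (see Theorem \ref{main}). The relevant Galois cohomology is computed by a single $s\times(s+r)$ matrix $A$, and $\eta$ is an alternating $r$-form that kills the rows of $A$. Cramer's rule gives another such form $z_A$, whose coefficients are the maximal minors of $A$. The essential point is to show that $z_A$ divides $\eta$. This would be automatic if the minors vanished only in codimension two, and we reduce to that case by deforming $A$.

Each auxiliary prime contributes a variable $t_i$ and, to first order, adds to $A$ the product of $t_i$, a column and a row. A comparison of coefficients in the norm relations shows that $\eta$ lifts to this deformation (Proposition \ref{lift}). With enough primes, the Jacobian criterion shows that the deformed minors vanish in codimension at least $r+1$ (Lemma \ref{cramer}). There is no induction on Selmer groups and no reduction to rank one.

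Apart from commutative algebra, we use only standard facts about \'etale cohomology, class field theory, the Chebotarev density theorem, the norm relations and the class number formula. The cohomological facts and norm relations are recalled in \S\ref{prelim}, the divisibility is proved in \S\ref{deform} and the theorem is deduced in \S\ref{imc}. The argument does not need the extra hypothesis that \cite{BBS} imposes when $p=3$. It also gives the determinantal form \cite[Thm.~4.4]{BBS} of the theorem over the Iwasawa algebra itself (for earlier results of this type see \cite{BSS4,BB}). In \S\ref{etnc} we recover the descent theorem \cite[Thm.~3.22]{BBS}. Unlike the theories cited above, our method says nothing about higher Fitting ideals.

The closest earlier argument is that of Xu \cite{Xu}, which develops work of Fan and Wan and a manuscript of OpenAI (see \cite[\S1.7]{Xu}). Xu also chooses an auxiliary prime that makes the linear term of a deformed matrix generic, and then argues with maximal minors. He works over the discrete valuation ring obtained by localising the cyclotomic Iwasawa algebra at its height-one prime above $p$, where Euler factors are units, and he appeals to \cite{Ru00} at the other primes. Here the coefficient ring may be singular, the Euler factors are small, and one argument covers all primes.

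Several other ingredients are borrowed. The auxiliary primes are those of Kolyvagin \cite{Ko}, and the identities in Step 3 of \S\ref{lifting} are the axioms of Mazur and Rubin \cite{MR} for a Kolyvagin system. We read derivative classes as Taylor coefficients, as Darmon does in \cite{Da}, and we use a $\Z_p$-extension to relate them, as in \cite{Ru00}. Our compactness argument is a simple form of the patching of Taylor and Wiles \cite{TW}, which has been combined with Euler systems in \cite{Fo,Sw,An}. The form $z_A$ is the basic element of Burns and Sano \cite{BS}, and our use of the class number formula follows Rubin \cite{Ru92}.

\section{Galois cohomology and Stark elements}\label{prelim}

In this section we express Rubin-Stark elements as alternating forms.

\subsection{Alternating forms}\label{forms}

Let $B$ be a commutative noetherian ring. For a $B$-module $W$ we set $W^*:=\Hom_B(W,B)$ and $\bidual^r_BW:=(\exprod^r_BW^*)^*$. Let $A$ be an $s\times n$ matrix over $B$, where $n=s+r$ and $r\ge1$, and set
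\[
X:=B^n/(\text{rows of }A),\qquad Y:=B^s/(\text{columns of }A).
\]
Thus $A\colon B^n\to B^s$ has kernel $X^*$ and cokernel $Y$.

\begin{definition}
An \emph{$A$-form} is an element of $(\exprod^r_BX)^*$, that is, an alternating $r$-linear form on $B^n$ that vanishes whenever one argument is a row of $A$. The \emph{Cramer form} $z_A$ sends $(v_1,\dots,v_r)$ to the determinant of the matrix obtained by appending the rows $v_1,\dots,v_r$ to $A$.
\end{definition}

A ring homomorphism $\varphi$ carries $A$-forms to $\varphi(A)$-forms, and $z_A$ to $z_{\varphi(A)}$. The values of $z_A$ generate $\Fitt^0_B(Y)$.

Suppose that $B$ is reduced, with total quotient ring $Q(B)$, and that $Y$ is torsion. For the complex $C=[B^n\xrightarrow{A}B^s]$ in degrees one and two, passage to cohomology gives a canonical map
\[
\pi\colon {\det}_B^{-1}(C)\to Q(B)\otimes_B\exprod^r_BX^*.
\]
It sends the standard basis to $\pm z_A$. Indeed, this can be checked over a field, where a change of bases reduces it to the case $A=(1_s\ \ 0)$.

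The next observation is due to Sakamoto (cf.\ \cite[Prop.~2.1]{SK}).

\begin{lemma}\label{bidual}
If $B$ is reduced and Gorenstein, then $\exprod^r_BX\to\exprod^r_BX^{**}$ has pseudo-null cokernel, and its dual identifies $\bidual^r_BX^*$ with the module of $A$-forms.
\end{lemma}

\begin{proof}
The map $X\to X^{**}$ is bijective at minimal primes. Its cokernel is $\Ext^2_B(Y,B)$, which vanishes at primes of height at most one. Hence the map on exterior powers has torsion kernel and pseudo-null cokernel. The functor $\Hom_B(-,B)$ kills both of these modules, and $\Ext^1_B(-,B)$ kills the second because $B$ is Cohen-Macaulay.
\end{proof}

\subsection{Galois cohomology}

Fix a finite set $S$ of places of $K$ that contains the archimedean and $p$-adic places. Let $\chi\colon G_K\to\overline{\Q}_p^\times$ be a character of finite order prime to $p$ that is unramified outside $S$. We write $L_\chi$ for the field that it cuts out and set $\cO:=\Z_p[\im\chi]$. A subscript $\chi$ denotes the $\chi$-component, obtained by tensoring with $\cO$ along $\chi$. We write $\cyc$ and $\omega$ for the cyclotomic and Teichm\"uller characters. The following hypothesis is in force until the end of \S\ref{proofmain}. It implies that $\chi\ne1$.

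\begin{hypothesis}\label{hyp}\
\begin{enumerate}[label=(\roman*)]
\item No finite place in $S$ splits completely in $L_\chi$.
\item The number $r$ of archimedean places of $K$ that split completely in $L_\chi$ is positive.
\end{enumerate}
\end{hypothesis}

Let $F/K$ be an abelian pro-$p$ extension that is unramified outside a finite set $S'\supseteq S$. The complete local ring $\Lambda_F:=\cO[[\Gal(F/K)]]$ is noetherian, reduced and Gorenstein. We define characters $G_K\to\Lambda_F^\times$ by
\[
\tau(g):=\chi(g)\cdot g|_F,\qquad \rho:=\cyc\tau^{-1}.
\]
We call a prime $\ell\notin S$ \emph{admissible} if it has odd residue characteristic and is unramified over $\Q$. Fix an admissible $\ell\notin S'$, with residue field $\FF_\ell$ and arithmetic Frobenius $\phi_\ell\in G_K$, and set
\[
\delta_\ell:=1-\rho(\phi_\ell),\qquad
C_{F,S'}:=\mathrm{Cone}\big(\RG(\cO_{K,S'},\Lambda_F(\rho))\to\RG(\FF_\ell,\Lambda_F(\rho))\big)[-1].
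\]
The complex $\RG(\FF_\ell,\Lambda_F(\rho))$ is $[\Lambda_F\xrightarrow{\delta_\ell}\Lambda_F]$, in degrees zero and one. If $\chi\neq\omega$, then one can choose $\ell$ so that $\delta_\ell$ is a unit and this complex is acyclic. We allow $\chi=\omega$ because the class number formula involves all conjugates of a given character over $\Q$, and $\omega$ may be among them.

\begin{lemma}\label{complex}
The following claims hold.
\begin{enumerate}[label=(\roman*)]
\item $C_{F,S'}$ is represented by a complex $[\Lambda_F^{s+r}\xrightarrow{A}\Lambda_F^s]$ in degrees one and two. Its base change represents $C_{F_0,S'}$ for each intermediate field $F_0$ of $F/K$.
\item The module $X=X_{F,S'}$ attached to $A$ is generated by the values of a continuous cocycle $a\colon G_{K,S'}\to X(\rho)$ with $a(\phi_\ell)=0$. This cocycle is universal among continuous cocycles $G_{K,S'}\to W(\rho)$ that vanish at $\phi_\ell$, where $W$ is a finitely generated $\Lambda_F$-module.
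\item If $F/K$ is finite, then $H^1(C_{F,S'})=X^*$ is the $\chi$-component of the group of $S'$-units of $L_\chi F$ that are congruent to $1$ modulo $\ell$. If also $S'=S$, then $Y_F:=H^2(C_{F,S})$ is the $\chi$-component of the ray class group of $L_\chi F$ modulo $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex is perfect and commutes with base change \cite[Prop.~1.6.5]{FK}. Since $G_{K,S'}$ has $p$-cohomological dimension at most two, a free resolution of $W$ shows that $C_{F,S'}\otimes^{\mathbb{L}}W$ is the analogous complex for $W(\rho)$. The latter is acyclic outside degrees one and two, because restriction to $\ell$ is injective on $H^0$. Taking $W$ to be the residue field, we see that a minimal free representative has two terms. Their ranks differ by $r$, by Tate's Euler characteristic formula. This proves (i).

The group $\Hom(X,W)=H^1(C_{F,S'}\otimes^{\mathbb{L}}W)$ consists of pairs $(b,w)$, where $b$ is a cocycle and $b(\phi_\ell)=(\rho(\phi_\ell)-1)w$, modulo the pairs $((\rho-1)w,w)$. Each class has a unique representative with $w=0$, so Yoneda's lemma gives the universal cocycle $a$. The projection $X\to X/\langle\im a\rangle$ corresponds to the zero cocycle and is therefore zero. This proves (ii).

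Claim (iii) is the usual description given by Shapiro's lemma and Kummer theory (cf.\ \cite[\S2]{BKS}). By Hypothesis \ref{hyp}(i), the finite places in $S$ contribute nothing to the $\chi$-components of the Brauer group and of the divisor group.
\end{proof}

For $F\subseteq F'$ and $S'\subseteq S''$, universality gives a surjection $X_{F',S''}\to X_{F,S'}$ that respects the cocycles. If $S''=S'$, it identifies $X_{F,S'}$ with $X_{F',S'}\otimes_{\Lambda_{F'}}\Lambda_F$. The effect of enlarging $S$ is as follows.

\begin{lemma}\label{add}
Let $F/K$ be finite and unramified outside $S$, and let $A$ represent $C_{F,S}$. Let $Q=\{\fq_1,\dots,\fq_m\}$ be a set of primes outside $S\cup\{\ell\}$ that split completely in $L_\chi F$, and let $\sigma_i$ lift a generator of tame inertia at $\fq_i$. Then $X_{F,S\cup Q}$ is generated by the elements $a(\sigma_i)$ and a column $\epsilon=(\epsilon_j)_j$ of lifts of the standard generators of $X_{F,S}$, and
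\begin{equation}\label{relation}
A\epsilon+\sum_{i}c_i\,a(\sigma_i)=0.
\end{equation}
Here the column $c_i\in\Lambda_F^s$ represents a unit multiple of the class in $Y_F$ of a prime above $\fq_i$.
\end{lemma}

\begin{proof}
In the localisation triangle
\[
C_{F,S}\to C_{F,S\cup Q}\to\bigoplus_i\RG(\FF_{\fq_i},\Lambda_F(\tau^{-1}))[-1]\to
\]
the third term is $[\Lambda_F^m\xrightarrow{0}\Lambda_F^m]$, in degrees one and two. So the middle term is represented by
\[
\begin{pmatrix}A&c_1\ \cdots\ c_m\\0&0\end{pmatrix},
\]
where the $c_i$ describe the connecting map $\Lambda_F^m\to Y_F$. Up to sign, this is the divisor class map. The $m$ new coordinates in degree one are the residue maps, and up to a unit the residue of a cocycle at $\fq_i$ is its value at $\sigma_i$.
\end{proof}

\subsection{Stark elements}

Fix an isomorphism $\CC\cong\CC_p$ and places $w_1,\dots,w_r$ of $\overline{\Q}$ above the places in Hypothesis \ref{hyp}(ii). Let $F/K$ be finite and set $E:=L_\chi F$. The Rubin-Stark element is the element of $\mathbb{R}\otimes\exprod^r_{\Z[\Gal(E/K)]}\cO_{E,S'}^\times$ with Dirichlet regulator $\theta^{(r)}\cdot\bigwedge_i(w_i-w_0)$. Here $\theta^{(r)}$ is the $r$-th Taylor coefficient at zero of the $S'$-truncated equivariant $L$-function of $E/K$, and $w_0$ is a $p$-adic place of $E$. We denote its $\chi$-component by $\eta_{F,S'}$.

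\emph{Until the end of \S\ref{proofmain} we assume the Rubin-Stark Conjecture \cite[Conj.~B$'$]{Ru96} for all finite abelian extensions of $K$.} We use it only for the data $(E/K,S',\{\ell\})$ with $\ell$ admissible, where it gives
\[
\eta^\ell_{F,S'}:=\delta_\ell\,\eta_{F,S'}\in\bidual^r_{\Lambda_F}X_{F,S'}^*.
\]
By Lemma \ref{bidual}, we may regard $\eta^\ell_{F,S'}$ as a linear map $\exprod^rX_{F,S'}\to\Lambda_F$.

Under Shapiro's lemma, the projection $\Lambda_{F'}\to\Lambda_F$ induces the norm on units. So the norm relations (cf.\ \cite[Prop.~6.1]{Ru96}) take the following form: if $v\in\exprod^rX_{F',S''}$ has image $\bar v$ in $\exprod^rX_{F,S'}$, then this projection sends
\begin{equation}\label{norm}
\eta^\ell_{F',S''}(v)\ \longmapsto\ \prod_{\fq\in S''\setminus S'}\big(1-\tau(\mathrm{Frob}_\fq)^{-1}\big)\cdot\eta^\ell_{F,S'}(\bar v).
\end{equation}
By passing to the limit, we obtain forms $\eta^\ell_{F,S'}$ that satisfy \eqref{norm} for infinite extensions as well.

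\section{Deformations of Rubin-Stark elements}\label{deform}

Let $\cK$ be the maximal abelian pro-$p$ extension of $K$ that is unramified outside $S$, and set $R:=\Lambda_\cK$. Fix an $s\times n$ matrix $A$ that represents $C_{\cK,S}$, with associated modules $X$ and $Y$, and write $\eta^\ell$ for the $A$-form $\eta^\ell_{\cK,S}$. In this section we prove the following divisibility.

\begin{theorem}\label{div}
One has $\delta_\ell^{\,j}\,\eta^\ell\in R\cdot z_A$ for some $j\ge0$.
\end{theorem}

\subsection{Cramer's rule}

We write $t$ for a finite set of variables $t_1,\dots,t_m$.

\begin{lemma}\label{cramer}
Let $B$ be a noetherian local ring with residue field $\Bbbk$, and let $A(t)$ be an $s\times n$ matrix over $B[[t]]$, where $n=s+r>s$. Suppose that
\begin{equation}\label{linear}
A(t)\equiv A(0)+\sum_it_i\,c_i\,a_i\pmod{(t)^2}
\end{equation}
for columns $c_i\in B^s$ and rows $a_i\in B^n$. Suppose also that, for each non-zero row $w\in\overline{\Bbbk}{}^s$ with $wA(0)=0$, the vectors $(wc_i)a_i$ and the rows of $A(0)$ together span $\overline{\Bbbk}{}^n$. Then every $A(t)$-form is a multiple of $z_{A(t)}$.
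\end{lemma}

\begin{proof}
Let $I$ be the ideal of maximal minors of $A(t)$. Away from $V(I)$, the quotient of $B[[t]]^n$ by the rows of $A(t)$ is locally free of rank $r$, and $z_{A(t)}$ trivialises its top exterior power. So on this open set any $A(t)$-form equals $\lambda z_{A(t)}$ for a regular function $\lambda$. We may thus assume that $I$ is proper. It suffices to find a regular sequence of length two in $I$, since then both $\lambda$ and the equality extend to $\Spec B[[t]]$. As $B\to B[[t]]$ is flat and local, any lift of a regular sequence in the closed fibre $\Bbbk[[t]]$ is regular \cite[Cor.\ to Thm.~22.5]{Ma}. It is therefore enough to show that $I\Bbbk[[t]]$, or equivalently $I\overline{\Bbbk}[[t]]$, has height at least two.

Let $Z$ be the closed subscheme of $\mathbb{P}^{s-1}$ over $\overline{\Bbbk}[[t]]$ defined by the $n$ equations $wA(t)=0$. Its closed points have the form $(w,0)$ with $wA(0)=0$. At such a point the differential of the equations is
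\[
(\dot w,\dot t)\mapsto\dot wA(0)+\sum_i\dot t_i\,(wc_i)\,a_i,
\]
and this has rank $n$ by assumption. Hence $\dim Z=(s-1+m)-n=m-r-1$. Since $Z$ maps properly onto the zero locus of $I$ in $\Spec\overline{\Bbbk}[[t]]$, that locus has codimension at least $r+1\ge2$.
\end{proof}

\subsection{The available directions}

By Lemma \ref{complex}(iii), the module $Y=\varprojlim_FY_F$ is a limit of ray class groups. The Artin maps thus give a continuous homomorphism
\[
c\colon G_{L_\chi\cK}\to Y\qquad\text{with}\qquad c(ghg^{-1})=\tau(g)c(h)\quad(g\in G_K),
\]
whose image generates $Y$. Let $H$ be the absolute Galois group of the field obtained from $K^{\rm ab}$ by adjoining all $p$-power roots of all elements of $K$. Both $a$ and $c$ restrict to homomorphisms on $H$.

\begin{lemma}\label{span}
The element $\delta_\ell$ annihilates both $X/\langle a(H)\rangle_R$ and $Y/\langle c(H)\rangle_R$.
\end{lemma}

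\begin{proof}
We compute in these quotients. Fix $g_0\in G_K$ with $\chi(g_0)\ne1$, so that $\tau(g_0)-1$ is a unit. By Kummer theory, $gbg^{-1}\equiv b^{\cyc(g)}$ modulo $H$ for $g\in G_K$ and $b\in G_{K^{\rm ab}}$. Hence
\[
(\rho(g)-\cyc(g))\,a(b)=0\qquad\text{and}\qquad(\tau(g)-\cyc(g))\,c(b)=0.
\]
The first equation with $g=g_0$ gives $a(b)=0$. So $a$ factors through $\Gal(K^{\rm ab}/K)$, and $\delta_\ell\, a(g)=a(g\phi_\ell)-a(\phi_\ell g)=0$ for all $g$. The second equation with $g=\phi_\ell$ gives $\delta_\ell\, c(b)=0$. Taking $b=g_0hg_0^{-1}h^{-1}$, for which $c(b)=(\tau(g_0)-1)c(h)$, we find that $\delta_\ell\, c(h)=0$ for all $h$.
\end{proof}

\subsection{Lifting the Rubin-Stark element}\label{lifting}

\begin{proposition}\label{lift}
Let $g_1,\dots,g_m\in H$. There are representatives $c_i\in R^s$ of $c(g_i)$ and $a_i\in R^n$ of $a(g_i)$, a matrix $A(t)$ over $R[[t]]$ that satisfies $A(0)=A$ and \eqref{linear}, and an $A(t)$-form $\kappa$ with $\kappa|_{t=0}=\eta^\ell$.
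\end{proposition}

\begin{proof}
The coefficients of $(c_i,a_i,A(t),\kappa)$ range over a product of copies of $R$, which is compact. The data that meet the requirements modulo a given open ideal $\fa$ form a closed subset. So it suffices to solve the problem over each ring $R/\fa=\Lambda_F/p^k$, where $F\subset\cK$ is finite over $K$ and $k\ge1$.

\medskip\noindent\emph{Step 1: the primes.}
We choose distinct primes $\fq_1,\dots,\fq_m$ outside $S\cup\{\ell\}$, with Frobenius elements $\phi_i\in G_K$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\fq_i$ splits completely in $L_\chi F(\mu_{p^{k+1}})$;
\item $a(\phi_i)=a(g_i)$ in $X/\fa X$, and a prime above $\fq_i$ has class $c(g_i)$ in $Y/\fa Y=Y_F/p^k$;
\item there is a cyclic extension $K_i/K$ of degree $p^{k+1}$ that is totally ramified at $\fq_i$, unramified elsewhere, and completely split at $\fq_j$ for all $j\ne i$.
\end{enumerate}
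Suppose that $\fq_j$ and $K_j$ have been chosen for $j<i$. Take a finite set $V$ of places, containing $S$, $\ell$ and these $\fq_j$, such that $\cO_{K,V}$ is a principal ideal domain. As $g_i$ lies in $H$, it fixes
\[
L_\chi FK_1\cdots K_{i-1}\big(\mu_{p^{k+1}},(\cO_{K,V}^\times)^{1/p^{k+1}}\big).
\]
By Chebotarev's theorem we can choose $\fq_i\notin V$ with $\phi_i$ so close to $g_i$ that $\fq_i$ splits completely in this field and (b) holds. The $V$-ray class group of $K$ modulo $\fq_i$ is $\FF_{\fq_i}^\times/\im(\cO_{K,V}^\times)$, which then has order divisible by $p^{k+1}$. Its quotient of order $p^{k+1}$ defines $K_i$.

Let $\sigma_i$ lift a generator of tame inertia in the decomposition group of $\phi_i$. After multiplying $\phi_i$ by a power of $\sigma_i$, we may assume that $\phi_i$ is trivial on every $K_j$.

\medskip\noindent\emph{Step 2: the tame relation.}
Set $Q:=\{\fq_1,\dots,\fq_m\}$, $\cK':=\cK K_1\cdots K_m$ and $X':=X_{\cK',S\cup Q}$. By (c), one has $\Lambda_{\cK'}=R[\prod_i\Gal(K_i/K)]$. Sending $\rho(\sigma_i)$ to $1+x_i$ defines a map of $R$-algebras
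\[
\Lambda_{\cK'}\to D:=(R/p^k)[x_1,\dots,x_m]/(x_1^3,\dots,x_m^3).
\]
The Euler factor $y_i:=1-\tau(\phi_i)^{-1}$ lies in $R$, and in fact in $\fa$ by (a). It is a non-zero divisor on $R/p^k$, because $\chi(\phi_i)=1$ and $\phi_i$ has infinite order on the cyclotomic $\Z_p$-extension of $K$, which is contained in $\cK$.

In $X'$ put $e_i:=a(\sigma_i)$ and $f_i:=a(\phi_i)$, and let $q$ be the norm of $\fq_i$. The cocycle $a$ vanishes on wild inertia at $\fq_i$, and modulo wild inertia one has $\phi_i\sigma_i=\sigma_i^q\phi_i$. Therefore
\[
f_i+\rho(\phi_i)e_i=\big(1+\rho(\sigma_i)+\dots+\rho(\sigma_i)^{q-1}\big)e_i+\rho(\sigma_i)^qf_i .
\]
Since $q\equiv1\pmod{p^{k+1}}$, in $D$ the bracket equals $q+\binom q2x_i+\binom q3x_i^2=1$, while $\rho(\phi_i)=1-y_i$ and $\rho(\sigma_i)^q=1+x_i$. We obtain
\begin{equation}\label{tame}
x_if_i+y_ie_i=0\qquad\text{in }X'\otimes_{\Lambda_{\cK'}}D.
\end{equation}

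\medskip\noindent\emph{Step 3: the form.}
For $J\subseteq\{1,\dots,m\}$, the Rubin-Stark form for the field $\cK\prod_{j\in J}K_j$ and the set $S\cup\{\fq_j\}_{j\in J}$ induces a linear map
\[
\eta_J\colon\exprod^rX'\to D/(x_i:i\notin J).
\]
Let $\kappa_J\colon\exprod^rX'\to R/p^k$ be the coefficient of $x^J:=\prod_{j\in J}x_j$ in $\eta_J$. If $i\in J$, then by \eqref{norm} the coefficient of $x^{J\setminus i}$ in $\eta_J$ is $y_i\kappa_{J\setminus i}$. For $u\in\exprod^rX'$ this says that
\begin{equation}\label{shift}
\kappa_J(x_iu)=y_i\,\kappa_{J\setminus i}(u),
\end{equation}
where $x_i$ acts as $\rho(\sigma_i)-1$. If $i\notin J$, then $\kappa_J(x_iu)=0$. So modulo $\fa$ each $\kappa_J$ is an alternating form on
\[
\overline X:=X'/(\fa,x_1,\dots,x_m)X'=X_{F,S\cup Q}/p^k.
\]

For $v\in\exprod^{r-1}X'$ we claim that the following identities hold in $R/\fa$:
\begin{align*}
\kappa_J(e_i\wedge v)&=0&&(i\notin J),\\
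\kappa_J(e_i\wedge v)+\kappa_{J\setminus i}(f_i\wedge v)&=0&&(i\in J),\\
\kappa_J(f_i\wedge v)&=0&&(i\in J).
\end{align*}
The first holds because $\eta_J$ factors through a quotient of $X'$ in which the cocycle is unramified at $\fq_i$. For the others, \eqref{tame} gives
\[
x_i\,\eta_J(f_i\wedge v)+y_i\,\eta_J(e_i\wedge v)=0.
\]
To obtain the second identity, take the coefficient of $x^J$, use \eqref{shift} and cancel $y_i$ in $R/p^k$. To obtain the third, take the coefficient of $x_ix^J$ and recall that $y_i\in\fa$.

Now set $\kappa:=\sum_J\kappa_J\,t^J$, an alternating form on $\overline X[[t]]$. The three identities say precisely that $\kappa((e_i+t_if_i)\wedge v)=0$. Hence $\kappa$ is a form on
\[
X_t:=\overline X[[t]]/(e_1+t_1f_1,\dots,e_m+t_mf_m).
\]

\medskip\noindent\emph{Step 4: the matrix.}
Take $\epsilon$ and $c_i$ as in Lemma \ref{add}, and write $f_i=a_i\epsilon+\sum_jb_{ij}e_j$ in $\overline X$. By (b), the row $a_i$ represents $a(g_i)$ and the column $c_i$ represents a unit multiple of $c(g_i)$. In $X_t$ we have
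\[
e_i+t_i\sum_jb_{ij}e_j=-t_ia_i\epsilon .
\]
The matrix of this system is the identity modulo $(t)$, so solving it gives $e_i=(-t_ia_i+O(t^2))\epsilon$. Substituting in \eqref{relation}, we obtain a relation $A(t)\epsilon=0$ in $X_t$, with
\[
A(t)\equiv A-\sum_it_ic_ia_i\pmod{(t)^2}.
\]
The pullback of $\kappa$ along $\epsilon\colon(R/\fa)[[t]]^n\to X_t$ is thus an $A(t)$-form, and its constant term is $\kappa_\emptyset=\eta^\ell$. Rescaling each $t_i$ by a unit removes the sign and the unit multiples.
\end{proof}

\subsection{The proof of Theorem \ref{div}}

Since $R$ is noetherian, we can choose $g_1,\dots,g_m\in H$ such that the tensors $c(g_i)\otimes a(g_i)$ generate the same submodule of $Y\otimes_RX$ as all the $c(g)\otimes a(g)$ with $g\in H$. Let $A(t)$ and $\kappa$ be given by Proposition \ref{lift}.

Let $\fp$ be a prime of $R$ that does not contain $\delta_\ell$. We check the hypothesis of Lemma \ref{cramer} for $B=R_\fp$. A non-zero row $w$ with $wA=0$ is a non-zero linear map $Y\to\overline{\Bbbk}$. By the choice of the $g_i$, the span of the vectors $(wc_i)a_i$ in $X\otimes_R\overline{\Bbbk}$ contains $a(g)$ for every $g\in H$ with $w(c(g))\ne0$. By Lemma \ref{span}, these $g$ form the complement of a proper subgroup of $H$, and so they generate $H$. The span therefore contains $a(H)$ and, by Lemma \ref{span} again, it is all of $X\otimes_R\overline{\Bbbk}$.

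Lemma \ref{cramer} now gives $\kappa\in R_\fp[[t]]\cdot z_{A(t)}$, and setting $t=0$ gives $\eta^\ell\in R_\fp\cdot z_A$. So every prime that contains the ideal $\{b\in R: b\eta^\ell\in Rz_A\}$ also contains $\delta_\ell$. This proves the theorem. \qed

\section{Main conjectures for $\mathbb{G}_m$}\label{imc}

\subsection{Statement of the main result}

Let $L_\infty/K$ be an abelian extension with group $\Gamma\times G$, where $\Gamma\cong\Z_p^d$, $d>0$, and $G$ is finite. Set $L:=L_\infty^\Gamma$, let $P$ be the Sylow $p$-subgroup of $G$ and let $\chi$ be a character of $G/P$. We take $S$ to consist of the archimedean places, the $p$-adic places and the places that ramify in $L$. We set
\[
\Lambda:=\cO[[\Gamma]][P],\qquad U:=\varprojlim_E(\cO_{E,S}^\times)_\chi,\qquad \Cl(L_\infty)_\chi:=\varprojlim_E\Cl(E)_\chi,
\]
where $E$ runs over the finite extensions of $L$ in $L_\infty$. We abbreviate $\Ext^1_\Lambda(-,\Lambda)$ to $\EE^1(-)$.

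\begin{theorem}\label{main}
Suppose that the Rubin-Stark Conjecture holds for all finite abelian extensions of $K$, that $\chi$ satisfies Hypothesis \ref{hyp} and that $\chi\ne\omega$.
\begin{enumerate}[label=(\roman*)]
\item The $\chi$-components of the Rubin-Stark elements of the fields $E$ define an element $\eta$ of $\bidual^r_\Lambda U$. The ideal $\im(\eta)$ contains $\Fitt^0_\Lambda(\Cl(L_\infty)_\chi)$, and the quotient is pseudo-null.
\item The natural map $\iota\colon\EE^1\big((\bidual^r_\Lambda U)/\Lambda\eta\big)\to\EE^1\big(\bidual^r_\Lambda U\big)$ satisfies
\[
\Fitt^0_\Lambda(\ker\iota)=\im(\eta)^{**}.
\]
Moreover, for each prime $\wp$ of $\Lambda$ of height at most one,
\[
\Fitt^0_\Lambda\Big(\EE^1\big((\bidual^r_\Lambda U)/\Lambda\eta\big)\Big)_\wp=\Fitt^0_\Lambda\big(\Cl(L_\infty)_\chi\big)_\wp .
\]
\item The element $\eta$ is the image under $\pi$ of a $\Lambda$-basis of $\det_\Lambda^{-1}\RG(\cO_{K,S},\Lambda(\rho))$.
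\end{enumerate}
\end{theorem}

\begin{remark}
Claims (i) and (ii) are \cite[Thm.~4.2]{BBS}. That result also assumes that $\chi^2\ne\omega$ if $p=3$, and that no finite place splits completely in $L_\infty$. Claim (iii) is the $\chi$-component of \cite[Conj.~3.21]{BBS} for the order $\Lambda$. It implies the same statement for the possibly larger order in \cite[Thm.~4.4]{BBS}.
\end{remark}

\subsection{The proof of Theorem \ref{main}}\label{proofmain}

We first turn Theorem \ref{div} into an equality. In the next result we use the notation of \S\ref{deform}, and we allow $\chi=\omega$.

\begin{proposition}\label{unit}
For each admissible $\ell$ one has $\eta^\ell\in R^\times\cdot z_A$.
\end{proposition}

\begin{proof}
Fix a basis $\fz$ of $\det_R^{-1}\RG(\cO_{K,S},R(\rho))$, and let $F\subset\cK$ be finite over $K$. Then $\delta_\ell$ is invertible in $\Lambda_F[1/p]$ and $Y_F$ is finite. So the image $z_F$ of $\fz$ in $\Q_p\otimes\exprod^r_{\Lambda_F}(\cO_{L_\chi F,S}^\times)_\chi$ is a basis, and $\eta_{F,S}=\lambda_Fz_F$ for an element
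\[
\lambda=(\lambda_F)_F\in\widetilde R:=\varprojlim_F\Lambda_F[1/p]
\]
that does not depend on $\ell$. Taking determinants in the triangle that defines $C_{\cK,S}$ gives a unit $u$ of $R$ such that $uz_A$ specialises to $\delta_\ell z_F$ for each $F$. Thus $\eta^\ell=\lambda uz_A$ at each finite level, and we must prove that $\lambda\in R^\times$.

We first show that $\lambda\in R$. By Theorem \ref{div}, the ideal $\fb:=\{b\in R:b\lambda\in R\}$ contains a power of $\delta_\ell$ for every admissible $\ell$. By Chebotarev's theorem, any prime that contains $\fb$ therefore contains $\rho(g)-1$ for all $g\in G_K$. If $\chi\ne\omega$, one of these elements is a unit, and so $\fb=R$.

If $\chi=\omega$, then Hypothesis \ref{hyp}(ii) forces $K$ to have a complex place. Hence $\Gal(\cK/K)$ has $\Z_p$-rank at least two and $\dim R\ge3$. The quotient of $R$ by the elements $\rho(g)-1$ is a quotient of $\cO$, so $R/\fb$ is pseudo-null. As $R$ is Cohen-Macaulay, it follows that $\Hom_R(\fb,R)=R$. Thus $\lambda$ acts on $\fb$ as an element of $R$. Since $\fb$ contains a unit of $\widetilde R$, we again have $\lambda\in R$.

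As $R$ is local, it remains to show that $\lambda_K\in\cO$ is a unit. The group $\Gal(L_\chi/K)$ is cyclic of order prime to $p$, and each of its characters $\psi$ takes values in $\cO$. Let $h_\psi$ generate the Fitting ideal over $\cO$ of the $\psi$-component of the $S$-ray class group of $L_\chi$ modulo $\ell$. Let $\mathrm{Reg}_\psi$ be the determinant, in $\cO$-bases, of the $\psi$-component of the Dirichlet regulator from the $S$-units congruent to $1$ modulo $\ell$ to the degree-zero divisors above $S$. Set
\[
\nu(\psi):=\mathrm{ord}_p\big(L^*_{S,\{\ell\}}(\psi^{-1},0)/(h_\psi\mathrm{Reg}_\psi)\big),
\]
where $L^*_{S,\{\ell\}}$ is the leading term of the $S$-truncated, $\ell$-modified $L$-function. Since $p\nmid[L_\chi:K]$, this number is unchanged if $L_\chi$ is replaced by a subfield through which $\psi$ factors.

For each intermediate field $E$ of $L_\chi/K$, the class number formula $\zeta^*_{E,S,\{\ell\}}(0)=\pm h_{E,S,\{\ell\}}\mathrm{Reg}_{E,S,\{\ell\}}$ (see \cite[\S1]{Gr}) shows that the sum of $\nu(\psi)$ over the characters of $\Gal(E/K)$ is zero. By M\"obius inversion, so is the sum over the faithful characters of $\Gal(L_\chi/K)$.

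Every faithful $\psi$ satisfies Hypothesis \ref{hyp}. For such $\psi$ and $F=K$, the Cramer form is $h_\psi$ times a basis of the top exterior power of the above units, and $\eta^\ell_{K,S}$ has regulator $L^*_{S,\{\ell\}}(\psi^{-1},0)$. Hence $\nu(\psi)$ is the valuation of the element $\lambda_K$ attached to $\psi$, which we have shown to be integral. These numbers are non-negative and sum to zero, so $\nu(\chi)=0$.
\end{proof}

We now prove Theorem \ref{main}. The maximal pro-$p$ extension $F$ of $K$ in $L_\infty$ lies in $\cK$, and $\Lambda=\Lambda_F$. Since $[L_\infty:L_\chi F]$ is prime to $p$, the norm identifies the $\chi$-components of the units, class groups and Rubin-Stark elements of the towers $L_\infty$ and $L_\chi F$.

As $\chi\ne\omega$, we can choose $\ell$ so that $\delta_\ell$ is a unit. Then $C_{F,S}=\RG(\cO_{K,S},\Lambda(\rho))$, and the conditions at $\ell$ in Lemma \ref{complex}(iii) have no effect. So, writing $A$ now for the image of our matrix over $\Lambda$, we have $U=X^*$ and $\Cl(L_\infty)_\chi=Y$. By Lemma \ref{bidual}, $\bidual^r_\Lambda U$ is the module of $A$-forms, which is the inverse limit of the modules of $A$-forms at finite level. This defines $\eta$, and Proposition \ref{unit} gives
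\begin{equation}\label{key}
\eta\in\Lambda^\times\cdot z_A .
\end{equation}
Hence $\eta(\exprod^rX)=\Fitt^0_\Lambda(Y)$. Since $\im(\eta)=\eta(\exprod^rX^{**})$, claim (i) follows from Lemma \ref{bidual}.

The image of $\Fitt^0_\Lambda(Y)$ in $\cO[P]$ is the Fitting ideal of a finite module and so contains a power of $p$. A power series over $\cO[P]$ with this constant term is a non-zero divisor. Thus $Y$ is torsion, and claim (iii) follows from \eqref{key} and the description of $\pi$ in \S\ref{forms}.

For claim (ii) we dualise, as in \cite[\S4.2]{BBS}. Put $W:=\exprod^r_\Lambda U^*$, so that $W^*=\bidual^r_\Lambda U$. The module $W$ has rank one at every minimal prime, and $\im(\eta)$ contains a non-zero divisor. Hence $\Lambda\eta$ is free and $\eta\colon W\to\im(\eta)$ has torsion kernel, which gives $W^{**}\cong\im(\eta)^{**}$. The dual of $0\to\Lambda\xrightarrow{\eta}W^*\to W^*/\Lambda\eta\to0$ is the exact sequence
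\[
W^{**}\xrightarrow{\ \eta^{**}\ }\Lambda\to\EE^1(W^*/\Lambda\eta)\xrightarrow{\ \iota\ }\EE^1(W^*)\to0 .
\]
So $\ker\iota\cong\Lambda/\im(\eta)^{**}$, and this proves the first equality.

If $\wp$ has height at most one, then every finitely generated torsion-free module over the Gorenstein ring $\Lambda_\wp$ is reflexive and has vanishing $\Ext^1(-,\Lambda_\wp)$ \cite[Thm.~3.3.10]{BH}. We apply this to $W^*_\wp$ and $\im(\eta)_\wp$ and obtain $\EE^1(W^*/\Lambda\eta)_\wp\cong\Lambda_\wp/\im(\eta)_\wp$. The second equality now follows from claim (i). \qed

\subsection{Descent to the eTNC}\label{etnc}

In this language, the descent theorem \cite[Thm.~3.22]{BBS} expresses the fact that Cramer forms commute with ring homomorphisms.

In its setting, $T$ is a lattice in the $p$-adic realisation of a rank-one motive and is free over a Gorenstein order $\cR_p$. One is given a direct factor $\mathcal{A}=\Z_p[[\Gal(L_\infty/K)]]\varepsilon$ of an Iwasawa algebra, and a homomorphism $\chi_T\colon\mathcal{A}\to\cR_p$ that carries the induced representation $\mathbb{T}:=\varepsilon\cdot\Z_p(1)_{L_\infty/K}$ to $T^*(1)$. By \cite[Hyp.~3.13]{BBS}, the basic rank is a constant $r$ and $H^1$ is torsion-free at finite levels, so the residual representations of $\mathbb{T}$ have no invariants. As in Lemma \ref{complex}(i), the complex $\RG(\cO_{K,S},\mathbb{T})$ is therefore represented by an $s\times(s+r)$ matrix $A$, and $\RG(\cO_{K,S},T^*(1))$ is represented by $\chi_T(A)$. (If $r=0$, a form is a scalar and $z_A=\det A$.) The Soul\'e twist is the map that applies $\chi_T$ to the coefficients of an $A$-form.

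The theorem asserts that the eTNC for the motive over $\cR_p$ follows from three conditions:
\begin{enumerate}[label=(\alph*)]
\item the Rubin-Stark element $\eta$ is the image of a basis of $\det^{-1}_{\mathcal{A}}\RG(\cO_{K,S},\mathbb{T})$;
\item the Soul\'e twist of $\eta$ is the Bloch-Kato element of $T$;
\item $H^2(\cO_{K,S},T^*(1))$ is finite.
\end{enumerate}
Indeed, (a) says that $\eta=uz_A$ for a unit $u$. By (b), the Bloch-Kato element is then $\chi_T(u)z_{\chi_T(A)}$. By (c) and \S\ref{forms}, this is the image under $\pi$ of a basis of $\det^{-1}_{\cR_p}\RG(\cO_{K,S},T^*(1))$. The Bloch-Kato element is by definition the image of the element determined by the leading term of the $L$-function, and the eTNC is the statement that the latter is such a basis.

\begin{remark}
Theorem \ref{main}(iii) supplies condition (a) with no assumption on $\mu$-invariants. In the application to CM abelian varieties \cite[Thm.~5.10]{BBS}, hypothesis (iv) serves only to secure (a), and so it can be omitted. The rest of that deduction is unchanged.
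\end{remark}

\end{document}
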